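# Local Conservation Laws and Classical Statistical Mechanics: Potts Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the row-to-row transfer matrix of the square-lattice $q$-state Potts model has a local conserved quantity, for every $q\ge3$. The two Boltzmann weights may be unequal and complex; five values of each are excluded, none of them physical. A conserved quantity exists exactly when the field vanishes and $(w_1-1)(w_2-1)=q$ or $(w_1+1)(w_2+1)=4-q$. For the isotropic three-state model this leaves $w=1\pm\sqrt3$, the two points singled out numerically by Meyer and Anglès d'Auriac from level statistics. Ferromagnets whose couplings vary from column to column are also classified.

## I. INTRODUCTION

Spectral statistics are widely used to look for integrable lattice models. Meyer and Anglès d'Auriac [1] applied this test to transfer matrices of spin models. For the isotropic three-state Potts model on rows of up to eleven sites, they found independent eigenvalues at the self-dual weights $w=1\pm\sqrt3$ and level repulsion at the other weights examined. They suggested that, on large lattices, the critical temperature is the only one that passes the test. Larger $q$ was out of numerical reach.

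Such a test cannot prove that an integrable point has not been missed. An exact statement is possible for another signature of integrability. A Yang–Baxter family with a regular point yields, by logarithmic differentiation, a sum of local terms commuting with the transfer matrix. One can ask whether any such sum exists.

For quantum Hamiltonians, Shiraishi [2] answered this question by examining the longest terms of a hypothetical conserved quantity. His method has since covered the mixed-field Ising chain [3] and symmetric nearest-neighbour spin-1/2 chains [4], and Hokkyo [5] has turned it into a general test based on injectivity. For classical transfer matrices, the closest results concern the three-dimensional Ising model. Tu [6] excluded local conserved quantities in zero field, and Batchelor and Li [7] allowed fields and terms of bounded spin count. Their proofs use the growth of a boundary inside a two-dimensional layer. This mechanism is absent in a row, where conserved quantities do occur at special couplings.

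For the Potts model, two solvable curves are known. Baxter solved the self-dual curve [8] and the antiferromagnetic critical curve [9], both of which are $Z$-invariant [10]. Local charges on the first were constructed by Lotkov *et al.* [11] and by Miao and Vernier [12]. To our knowledge the converse has not been proved for any $q\ge3$.

We prove it here, for conserved quantities of any finite range and without assuming translation or colour symmetry. The main observation is that a single diagonal line of the lattice satisfies the Yang–Baxter equation even when the whole model does not. We show that an operator which passes through this line at one value of the spectral parameter passes through it at every value. Two successive lines then impose incompatible conditions, unless the weights lie on Baxter's curves.

Section II develops the method. Section III states the theorem and treats in turn generic couplings, two singular curves, the magnetic field, layered ferromagnets and the three-state model. Section IV discusses the scope of the result. The conserved quantities on the two curves are constructed in the Appendix.

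## II. ALGEBRAIC METHODS IN THE CONTEXT OF THE POTTS MODEL

The method has five steps:

- write the transfer matrix as a product of gates, and sort operators by their ends;
- show that a gate moves an end injectively;
- reduce the longest terms of a conserved quantity to an equation for one diagonal line;
- continue this equation in the spectral parameter;
- evaluate it where the second gate of the line is the identity.

### (i) Gates and ends

Take an infinite row of spins $\sigma_x\in\{1,\dots,q\}$, $q\ge3$, and let $J$ be the $q\times q$ matrix of ones. The transfer matrix is $T=VBH$, where

$$V=\prod_x w_2^{\,\mathbf 1(\sigma_x=\sigma_{x+1})},\qquad H=\bigotimes_x\big[(w_1-1)+J\big],\qquad B=\bigotimes_x{\rm diag}(y,1,\dots,1).$$

Zero field means $y=1$. We use $T$ only through ${\rm Ad}(T)Q=TQT^{-1}$. The symmetrized matrix of [1] differs by a conjugation that changes ranges by at most two sites.

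A *local operator* of range $r$ is a formal sum $Q=\sum_xQ_x$, where $Q_x$ acts on sites $x,\dots,x+r-1$ and may depend arbitrarily on $x$.

Give site $x$ two *strands*, $2x-1$ and $2x$. Split the matrices on each site into multiples of the identity, traceless diagonal matrices and off-diagonal matrices. Consider a nontrivial tensor product of such pieces, with first nontrivial factor at $x$ and last at $x'$.

- Its *left end* is $2x-1$ if the first factor is off-diagonal, and $2x$ otherwise.
- Its *right end* is $2x'$ if the last factor is off-diagonal, and $2x'-1$ otherwise.

Let $\mathcal G[i,j]$ be the span of the products with ends $i,j$, and call $j-i+1$ their *length*. Length zero means a diagonal matrix on one site, and length one does not occur. A local operator is identified with its components in the spaces $\mathcal G[i,j]$, and is *scalar* if they all vanish. Let $\mathcal A[i,j]$ be the algebra spanned by $1$ and all $\mathcal G[i',j']$ with $i'\ge i$, $j'\le j$.

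Deleting the terms with left end below $i$ is a trace-preserving conditional expectation $E_i$. It commutes with conjugation by an element of $\mathcal A[k,k+1]$ unless $k=i-1$. The mirror statement holds for right ends.

Put $\delta=\sqrt q$. The Temperley–Lieb generators [13]

$$e_{2x-1}=J_x/\delta,\qquad e_{2x}=\delta\,\mathbf 1(\sigma_x=\sigma_{x+1})$$

satisfy $e_k\in\mathcal A[k,k+1]$, $e_k^2=\delta e_k$ and $e_ke_{k\pm1}e_k=e_k$. If $Y$ has left end at least $k+1$, direct multiplication gives

$$E_{k+1}(e_k)=1/\delta,\qquad e_kYe_k=\delta E_{k+2}(Y)\,e_k. \tag{1}$$

For $q\ne4$ write $\delta=2\cos\eta$ and $[u]=\sin u$, with $u$ taken modulo $\pi$. Here $\eta=\pi/6$ for $q=3$, and $\eta$ is imaginary for $q>4$. For $q=4$ put $\eta=1$ and $[u]=u$. Define

$$g_k(u)=1+\xi(u)e_k,\qquad \xi(u)=\frac{[u]}{[\eta-u]},\qquad t(u)=1+\delta\xi(u)=\frac{[\eta+u]}{[\eta-u]}.$$

The gate $g_k(u)$ has eigenvalues $1$ and $t(u)$, and inverse $g_k(-u)$. It is finite, invertible and nonscalar for $u\notin\{0,\pm\eta\}$. It obeys the Yang–Baxter equation [14]

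$$g_k(a)\,g_{k+1}(a+b)\,g_k(b)=g_{k+1}(b)\,g_k(a+b)\,g_{k+1}(a). \tag{2}$$

The function $t$ is injective and omits only the roots $w_\pm$ of $w^2+(q-2)w+1$. We assume throughout that

$$w_1,w_2\notin\{0,\ 1,\ 1-q,\ w_+,\ w_-\},\qquad y\ne0,-1. \tag{3}$$

Up to a scalar, $H$ and $V$ are then the products of the $g_k(u_k)$ over odd and even $k$ respectively. Here $u_{k+2}=u_k$ and

$$t(u_1)=\frac{w_1+q-1}{w_1-1},\qquad t(u_2)=w_2 .$$

Condition (3) makes every $u_k$ *regular*, by which we mean $u_k\notin\{0,\pm\eta,2\eta\}$.

### (ii) Moving an end

Put $\hat e_k=e_k-1/\delta$.

**Lemma 1.** *(a) If $Y,Y'$ have left end $k+1$, then $\hat e_kY+Y'\hat e_k$ has left end $k$ and determines $Y$ and $Y'$.*

*(b) Let $\Lambda Y=\alpha\hat e_kY+\beta Y\hat e_k$ with $(\alpha,\beta)\neq(0,0)$. Let $\Psi$ be a linear map built from left and right multiplications by operators with left end at least $k+2$, and suppose it is injective on $\mathcal G[k,j]$, $j\ge k+2$. If $X\in\mathcal G[k,j]$ and $\Psi X=\Lambda Y$ with $Y$ of left end $k+1$, then $X=\Lambda X_0$ and $Y=\Psi X_0$ for some $X_0\in\mathcal G[k+1,j]$.*

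*Proof.* Let $S=\hat e_kY+Y'\hat e_k$. Equation (1) gives $E_{k+1}S=0$ and

$$E_{k+1}(\hat e_kS)=\Big(1-\frac1q\Big)Y-\frac1qY',\qquad E_{k+1}(S\hat e_k)=-\frac1qY+\Big(1-\frac1q\Big)Y'.$$

The determinant is $1-2/q\ne0$, which proves (a). These formulas, followed by $1-E_{k+2}$, provide a left inverse $K$ of $\Lambda$. Both $K$ and $\Lambda$ commute with $\Psi$. Hence $Y=\Psi KX$ and $\Psi(X-\Lambda KX)=0$, so we take $X_0=KX$. ∎

For $Y$ with left end $k+1$, the part of ${\rm Ad}(g_k(u)^{-1})Y$ with left end $k$ is, by (1),

$$L_kY=\xi(-u)\hat e_kY+\xi(u)Y\hat e_k=-\kappa(u)\Lambda_uY, \tag{4}$$

where

$$\Lambda_uY=[\eta-u]\hat e_kY-[\eta+u]Y\hat e_k,\qquad \kappa(u)=\frac{[u]}{[\eta-u][\eta+u]}.$$

For $Y$ with right end $k$, the part of ${\rm Ad}(g_k(u))Y$ with right end $k+1$ is

$$R_kY=\kappa(u)\big([\eta+u]\hat e_kY-[\eta-u]Y\hat e_k\big).$$

By Lemma 1 and its mirror image, $\Lambda_u$ and $R_k/\kappa(u)$ are injective for **every** $u$.

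### (iii) Reduction to one line

Let $m\ge2$, and number the strands from the left end of the operator considered. Take $Z\in\mathcal G[1,m]$, $Z'\in\mathcal G[2,m+1]$, and gates $g_j=g_j(a_j)$ with labels $a=(a_1,\dots,a_m)$ outside $\{0,\pm\eta\}$. We write $Z\xrightarrow{a}Z'$ if

$${\rm Ad}(g_2\cdots g_{m-1})R_mZ=L_1Z'. \tag{5}$$

Equivalently,

$${\rm Ad}(g_2\cdots g_m)Z-{\rm Ad}(g_1^{-1})Z'\in\mathcal A[1,m]+\mathcal A[2,m+1]. \tag{6}$$

Thus $Z$ passes through the line $g_1\cdots g_m$, up to shorter terms. Put $Z^\flat=B^{-1}ZB$.

**Proposition 1.** *Suppose $Q$ is a nonscalar local operator and the ranges of $T^nQT^{-n}$, $n\in\mathbb Z$, are bounded. After reflecting the row if necessary, there are $m\ge2$ and nonzero $Z_n\in\mathcal G[n,n+m-1]$ such that, for all $n\in\mathbb Z$,*

$$Z_n\xrightarrow{(u_n,\dots,u_{n+m-1})}Z_{n+1}^\flat .$$

The opening argument follows the longest-term method [2,5]. The separation into right- and left-moving terms parallels the two channels of [6].

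*Proof.* Absorb the field into the odd gates: $G_k$ is $g_k(u_k)$, multiplied on the left by the field matrix of its site when $k$ is odd. In this proof $L_k$ and $R_k$ refer to $G_k$. This leaves $L_k$ unchanged and composes $R_k$ with an on-site conjugation. Define $Q^{(s)}$, $s\in\mathbb Z$, by letting $Q^{(s+1)}$ be the conjugate of $Q^{(s)}$ by the layer $\prod_{k\equiv s\,(2)}G_k$. Let $\ell$ be the greatest length occurring in any $Q^{(s)}$.

*The length is odd.* Suppose a component in $\mathcal G[i,j]$ has even length $\ell\geq2$. Either the next layer or the inverse of the preceding layer contains gates at $i-1$ and $j$. By Lemma 1 it produces a nonzero component in $\mathcal G[i-1,j+1]$. Only components with left end in $\{i-1,i\}$ and right end in $\{j,j+1\}$ could cancel it, and the others of this kind are longer than $\ell$. This is a contradiction. For $\ell=0$ the two gates coincide and produce length two. Hence $\ell=2m-1$ with $m\ge2$.

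*The longest terms move.* After a reflection, some $Q^{(s)}$ has a nonzero component $X_n\in\mathcal G[n,n+2m-2]$ with $n\equiv s \pmod 2$. Let $X_{n+1}$ be the component of $Q^{(s+1)}$ in $\mathcal G[n+1,n+2m-1]$. Undo the gate $G_n$ and compare components in $\mathcal G[n,n+2m-1]$. Maximality gives

$$L_nX_{n+1}={\rm Ad}(G_{n+2}G_{n+4}\cdots G_{n+2m-4})R_{n+2m-2}X_n. \tag{7}$$

Both sides are injective functions of their arguments. So (7) continues in both time directions and gives nonzero $X_n$ for all $n$.

*Straightening.* Define

$$C_{n,k}=G_{n+k}G_{n+k+1}\cdots G_{n+2k-2},\qquad P_n=C_{n,m-1}\cdots C_{n,2},$$

$$\Phi_r={\rm Ad}(G_rG_{r+1}\cdots G_{r+m-3})R_{r+m-2},$$

with empty products equal to one. Since $C_{n+1,k-1}G_{n+2k-2}=C_{n,k}$ and distant gates commute,

$$P_{n+1}\,G_{n+2}G_{n+4}\cdots G_{n+2m-4}=C_{n+1,m-1}P_n .$$

Conjugate (7) by $P_{n+1}$ and rename ${\rm Ad}(P_n)X_n$ as $X_n$. We obtain the case $k=m-1$ of

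$$L_nX_{n+1}=\Phi_{n+k+1}X_n,\qquad 0\ne X_n\in\mathcal G[n,n+m+k-1]. \tag{8}$$

If $k\ge1$, Lemma 1(b) gives $Y_{n+1}$ with $X_n=L_nY_{n+1}$ and $X_{n+1}=\Phi_{n+k+1}Y_{n+1}$. Therefore $L_nY_{n+1}=\Phi_{n+k}Y_n$, which is (8) with $k-1$ in place of $k$.

At $k=0$, rename the operators $Z_n$. The field factors in $\Phi_{n+1}$ can all be moved to the left, and they commute with $e_n$. Removing them replaces $Z_{n+1}$ by $Z_{n+1}^\flat$ and gives (5). ∎

### (iv) Continuation in the spectral parameter

We use the diagrammatic calculus of spin models, Jones's spin planar algebra [15]. An operator is a box with one upper and one lower leg per strand, and products are read from top to bottom. We need the following facts.

- Legs may be bent, and the value of a diagram is invariant under planar isotopy.
- $e_k$ is a cup above a cap, and a closed loop has weight $\delta$.
- Closing the first strand of a box gives $\delta$ times the conditional expectation.

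In particular (1) and Lemma 1(a) hold for boxes with unequal numbers of upper and lower legs. A quarter turn exchanges $1$ and $e$, so it takes $g(u)$ to $\xi(u)+e=\xi(u)g(\eta-u)$. Inversion and rotation are the symmetries behind the Potts inversion relation [16].

Let $\tau$ be translation by one site, and let ${\sf T}$ denote transposition.

**Lemma 2.** *(a) If all $a_j$ and $a_j+\eta$ avoid $\{0,\pm\eta\}$, then $Z\xrightarrow{a}Z'$ is equivalent to $Z'\xrightarrow{a+\eta}\tau Z$.*

*(b) $Z\xrightarrow{a}Z'$ is equivalent to $Z^{\sf T}\xrightarrow{-a}Z'^{\sf T}$.*

*Proof.* Part (b) is the transpose of (6). For (a), put $M=g_1\cdots g_m$. Then (6) is equivalent to each of

$$MZ-Z'M\in\mathcal A[1,m]\,g_m+g_1\mathcal A[2,m+1], \tag{9}$$

$$ZM^{-1}-M^{-1}Z'\in g_m^{-1}\mathcal A[1,m]+\mathcal A[2,m+1]\,g_1^{-1}.$$

In the second relation, bend the first lower leg up and the last upper leg down. Each $g(a_j)^{-1}$ makes a quarter turn and becomes a nonzero multiple of $g(a_j+\eta)$. The result is (9) for the labels $a+\eta$, with $Z$ and $Z'$ exchanged. Bending is reversible. ∎

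Call $Z$ *movable along $a$* if, for all $v$ outside a discrete set, $Z\xrightarrow{a+v}Z(v)$ for some $Z(v)$. By Lemma 1, $Z(v)$ is unique and meromorphic. Applying Lemma 2(a) twice gives

$$Z(v+2\eta)=Z(v). \tag{10}$$

The next proposition is the central step.

**Proposition 2.** *If all $a_j$ are regular and $Z\xrightarrow{a}Z'$, then $Z$ and $Z'$ are both movable along $a$.*

*Proof.* Lemma 2(a) supplies a closed cycle,

$$Z\xrightarrow{a}Z'\xrightarrow{a-\eta}\tau Z. \tag{11}$$

Assume first that $a_1\ne3\eta$.

*An exact form of (6).* Let $\hat Z$ be $Z$ with its first and last lower legs bent upwards. It has $m+2$ upper legs and $m-2$ lower legs. Let $\Pi$ apply $1-e/\delta$ to the first two and to the last two of these upper legs. The condition $Z\in\mathcal G[1,m]$ means $\Pi\hat Z=\hat Z$. Define

$$M^+(a)=\gamma^-_1\,g_2(a_1)\cdots g_{m+1}(a_m)\,\gamma^+_{m+2},\qquad M^-(a)=g_1(a_2)\cdots g_{m-2}(a_{m-1}),$$

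where

$$\gamma^-=(\xi(a_1)+e)^{-1}\propto g(a_1-\eta),\qquad \gamma^+=\xi(-a_m)+e\propto g(a_m+\eta).$$

The usual fusion identity

$$g_1(u)g_2(u+\eta)e_1=\xi(u+\eta)\,e_2e_1 \tag{12}$$

follows by expansion. It shows that $M^+$ carries a cup on either end pair one place to the right. Hence $\Pi M^+=\Pi M^+\Pi$, with $\Pi$ acting on the appropriate $m+2$ legs.

For a box $X$, set

$$\mathcal C_\alpha X=\Pi\,M^+(a+\alpha)\,(X\otimes1)\,M^-(a+\alpha)^{-1}.$$

This acts on the last $m+2$ upper and last $m-2$ lower legs of $X$; any strands further left are spectators. All factors are finite for generic $\alpha$, and also for $\alpha=0,-\eta$ by our assumptions on $a$. For these $\alpha$ we claim that

$$Z\xrightarrow{a+\alpha}Z'\quad\Longleftrightarrow\quad \mathcal C_\alpha\hat Z=1\otimes\hat Z'. \tag{13}$$

To see this, absorb $\alpha$ into $a$ and multiply (6) on the right by $g_2\cdots g_{m-1}$:

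$$g_2\cdots g_mZg_m^{-1}-g_1^{-1}Z'g_1\cdots g_{m-1}\in\mathcal A[1,m]+\mathcal A[2,m+1].$$

Bend the first and last lower legs upwards. The gate $g_m^{-1}$ becomes $\gamma^+$, and the gate $g_1$ below $Z'$ becomes $(\gamma^-)^{-1}$. The right side becomes the span of boxes with a cup on the first or last pair of upper legs. Now multiply from above by $\gamma_1^-g_2(a_1)$, which is invertible and shifts the first cup by (12). We obtain

$$M^+(\hat Z\otimes1)-(1\otimes\hat Z')M^-\in\ker\Pi,$$

which is (13).

*The defect.* Let $\Delta_Z(v)$ be $\mathcal C_v\hat Z$ minus its conditional expectation over the first strand. This is a meromorphic function of $v$. By (13), $Z$ is movable exactly when $\Delta_Z\equiv0$.

Apply (2) strand by strand to two lines, in both $M^+$ and $M^-$. The projectors cause no difficulty, because $\Pi M^+=\Pi M^+\Pi$. The gate between the two lines commutes with $\hat Z\otimes1\otimes1$ on the right, so

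$$\mathcal C_\alpha\mathcal C_v\hat Z={\rm Ad}\big(g_1(v-\alpha)\big)\,\mathcal C_v\mathcal C_\alpha\hat Z .$$

Suppose $\mathcal C_\alpha\hat Z=1\otimes\hat Z'$, and subtract the expectation over the first strand from both sides. On the left this operation commutes with $\mathcal C_\alpha$. On the right, the part of $\mathcal C_v\hat Z'$ that is trivial on its first strand commutes with $g_1$ and drops out. By (1),

$$\mathcal C_\alpha\Delta_Z(v)=\xi(v-\alpha)\,\hat e_1\Delta_{Z'}(v)+\xi(\alpha-v)\,\Delta_{Z'}(v)\,\hat e_1. \tag{14}$$

*Counting poles.* Let ${\rm ord}$ be the order of vanishing at $v=\eta$, negative for a pole and infinite for the zero function. The map $\mathcal C_\alpha$ does not depend on $v$, and by Lemma 1(a) the two terms on the right of (14) cannot cancel. Thus

$${\rm ord}\,\Delta_Z\le{\rm ord}\,\Delta_{Z'}+{\rm ord}\,\xi(v-\alpha).$$

For the first arrow of (11), $\alpha=0$ and $\xi(v)$ has a simple pole. For the second, $\alpha=-\eta$ and $\xi(2\eta)=-\delta$ is finite and nonzero. Therefore

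$${\rm ord}\,\Delta_Z\le{\rm ord}\,\Delta_{Z'}-1\le{\rm ord}\,\Delta_{\tau Z}-1={\rm ord}\,\Delta_Z-1 .$$

Both defects must vanish identically.

Finally let $a_1=3\eta$. Transposing the second arrow of (11) gives $Z'^{\sf T}\xrightarrow{\eta-a}\tau Z^{\sf T}$. These labels are regular, and the first is $-2\eta\ne3\eta$. Apply the case just proved and transpose back. ∎

### (v) The left end of a movable operator

Put $Z^\sharp=Z$ if $m\ge3$, and $Z^\sharp=e_2Z-Ze_2$ if $m=2$. By Lemma 1, $Z^\sharp\neq0$ whenever $Z\neq0$.

**Lemma 3.** *Let $Z$ be movable along $a$, and suppose $a_j-a_2\ne\pm\eta$ for $3\le j\le m-1$. Then $Z^\sharp=\Lambda_{a_1-a_2}Y$ for some $Y$ with left end $2$.*

*Proof.* Shift the labels so that $a_2=0$, and divide (5) by $\kappa(a_m+v)$. For $m\ge3$ this gives

$${\rm Ad}(g_2(v))\,\Psi(v)Z=\Lambda_{a_1+v}Y(v),\qquad \Psi(v)={\rm Ad}(g_3\cdots g_{m-1})\,R_m/\kappa(a_m+v). \tag{15}$$

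The left side is holomorphic at $v=0$, so $Y(v)$ is too, by Lemma 1(a). At $v=0$ the gate $g_2$ is the identity. The map $\Psi(0)$ is injective and acts on strands $3,4,\dots$, so Lemma 1(b) applies. For $m=2$, the left side of the divided equation tends directly to $[\eta]Z^\sharp$. ∎

Lemma 1(a) and the injectivity of $t$ also give

$$\Lambda_\theta Y=\Lambda_{\theta'}Y'\ne0\quad\Longrightarrow\quad\theta=\theta'. \tag{16}$$

## III. RESULTS OF THE ANALYSIS

**Theorem.** *Let $q\ge3$, and let the complex weights $w_1,w_2,y$ satisfy (3). The following are equivalent.*

*(a) For some nonscalar local operator $Q$, the ranges of $T^nQT^{-n}$, $n\in\mathbb Z$, are bounded.*

*(b) Some nonscalar local operator commutes with $T$.*

*(c) $y=1$, and*

$$(w_1-1)(w_2-1)=q\qquad\text{or}\qquad(w_1+1)(w_2+1)=4-q. \tag{17}$$

Statement (a) includes operators commuting with a power of $T$, and local solutions of $TQT^{-1}=\lambda Q$.

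The theorem also applies to a periodic row of $N\ge2r+4$ sites. Terms on at most $r+2$ consecutive sites then have unique shortest supporting arcs. A conserved operator of range $r$ therefore lifts, by periodic repetition, to a conserved operator on the infinite row. If (c) fails, it is a multiple of the identity.

Clearly (b) implies (a), and the Appendix shows that (c) implies (b). We now prove that (a) implies (c).

### A. Homogeneous Model at Generic Couplings

Take $Z_n$ from Proposition 1. By Proposition 2,

- $Z_n$ is movable along $(u_n,u_{n+1},u_n,\dots)$;
- $Z_n^\flat$, the target of the preceding line, is movable along $(u_{n+1},u_n,u_{n+1},\dots)$.

Write $Z=Z_n$ and $\theta=u_n-u_{n+1}$. Suppose that $\theta\ne\pm\eta$ or that $m\le3$. Lemma 3 gives

$$Z^\sharp=\Lambda_\theta Y,\qquad (Z^\flat)^\sharp=\Lambda_{-\theta}Y'. \tag{18}$$

Choose $n$ even, so that $e_n$ is diagonal. If $m\ge3$, the field commutes with $\hat e_n$ and can be absorbed into $Y'$. If $m=2$, then $Z$ is diagonal and $Z^\flat=Z$. In either case (16) yields $\theta=-\theta$. Thus

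$$u_1-u_2=0,\qquad\text{or}\qquad q\ne4\ \text{ and }\ u_1-u_2=\pi/2. \tag{19}$$

The first case is $t(u_1)=t(u_2)$, the first curve of (17). For the second, write $\xi_1=\xi(u_1)=\delta/(w_1-1)$ and $\xi_2=\xi(u_2)=(w_2-1)/\delta$. Since $\cot u=(1+\xi\cos\eta)/(\xi\sin\eta)$, the condition $\cot u_1\cot u_2=-1$ becomes

$$2+\delta(\xi_1+\xi_2)+2\xi_1\xi_2=0.$$

This is the second curve of (17). For $q=4$ that curve has no point satisfying (3).

### B. The Curves $w_1w_2=1$ and $w_1+w_2=2-q$

These curves correspond to $\theta=\pm\eta$, and it remains to exclude them for $m\ge4$. Lemma 3 does not apply, because some gates become singular when others become the identity.

Choose $n$ with $n+m-1$ even, and number the strands from the left end of $Z=Z_n$. The generators $e_j$ with $j\equiv m\pmod2$ are then diagonal. Put

$$\mathcal N=\sum_{2\le j\le m-2,\ j\equiv m}e_j/\delta .$$

This is a sum of commuting projectors. The map ${\rm ad}\,\mathcal N:X\mapsto\mathcal NX-X\mathcal N$ is diagonalizable on $\mathcal G[1,m]$, with integer eigenvalues. Let $d_{\min}$ and $d_{\max}$ be the extreme eigenvalues occurring in $Z$. They are the same for $Z^\flat$, since $B$ commutes with $\mathcal N$.

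Shift the labels so that they equal $\pm\eta+v$ for $j\equiv m$ and $v$ otherwise. One sign applies to $Z$ and the other to $Z^\flat$; in the next three paragraphs $Z$ stands for either. At $v=0$, the function $t=t(\pm\eta+v)$ has a simple pole for the upper sign and a simple zero for the lower.

For $j\equiv m$, write $g_jg_{j+1}=\check g_{j+1}g_j$ with $\check g_{j+1}=g_jg_{j+1}g_j^{-1}$. Then

$$\check g_{j+1}^{\pm1}=1+\xi(\pm v)\,g_je_{j+1}g_j^{-1}$$

is holomorphic at zero, because $\xi(\pm v)=O(v)$ and $g_je_{j+1}g_j^{-1}=O(1/v)$. Equation (5) becomes

$${\rm Ad}(U(v))\,R_m\,t^{{\rm ad}\,\mathcal N}Z=L_1Z(v). \tag{20}$$

Here $U$ is the ordered product of the $\check g_{j+1}$, preceded by $g_2$ when $m$ is odd. Both $U$ and $U^{-1}$ are holomorphic at zero.

The map $R_m$ is a simple pole times a holomorphic injective map. The left side of (20) therefore has order exactly $-1-d_{\max}$ for the upper sign, and $-1+d_{\min}$ for the lower.

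On the right, $Z(v)$ is holomorphic at zero. Indeed, by (10) it suffices to look at $v=\pm2\eta$, where the labels $\pm3\eta$ and $\pm2\eta$ avoid $\{0,\pm\eta\}$. By (4), the right side has order at least $-1$ for odd $m$, and at least $+1$ for even $m$.

For even $m$ the two signs give $d_{\max}\le-2$ and $d_{\min}\ge2$, which is impossible.

For odd $m$ they give $d_{\max}\le0\le d_{\min}$, so the factor $t^{{\rm ad}\,\mathcal N}$ acts trivially. After division by $\kappa(\pm\eta+v)$, equation (20) has the form (15), with $\Psi(0)$ injective and acting on strands $3,4,\dots$. Hence (18) holds after all. Since $n$ is now even, Sec. III A gives $\theta=-\theta$, contradicting $\theta=\pm\eta$.

Thus (19) holds in all cases.

### C. Potts Model in a Magnetic Field

We now know that $\theta=0$ or $\pi/2$, so (18) holds for every $n$. Choose $n$ odd. The first two strands then belong to one site, and $(Z^\flat)^\sharp=(Z^\sharp)^\flat$.

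On that site $Y$ is diagonal and traceless. Its diagonal entries $Y_c$ are operators on the other sites, with $\sum_cY_c=0$. For $c\ne c'$, the $(c,c')$ entry of $\Lambda_\theta Y$ is a fixed nonzero multiple of $Y_{c'}\mp Y_c$, with the upper sign for $\theta=0$.

Let $(b_1,\dots,b_q)=(y,1,\dots,1)$, and absorb the field on the other sites into $Y'$. Equation (18) gives

$$(b_{c'}/b_c)(Y_{c'}\mp Y_c)=Y'_{c'}\mp Y'_c .$$

Exchanging $c$ and $c'$ shows that

$$(b_{c'}/b_c-b_c/b_{c'})(Y_{c'}\mp Y_c)=0 .$$

If $y^2\ne1$, then $Y_{c'}=\pm Y_1$ for all $c'\ne1$. The trace condition becomes $(1\pm(q-1))Y_1=0$. As $q\ge3$, this forces $Y=0$, a contradiction. Hence $y=1$, and (a) implies (c). ∎

### D. Layered Ferromagnets

Nothing in Sec. II used the periodicity of $u_k$. This gives a second classification.

**Corollary.** *Let $q\ge3$ and $y=1$. Let the weights $w_{1,x},w_{2,x}>1$ depend arbitrarily on the column $x$. Then (a) holds if and only if the weights are independent of $x$ and self-dual.*

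*Proof.* The labels satisfy $u_k/\eta\in(0,1)$. They are regular, and no two differ by $\pm\eta$. Propositions 1 and 2 and Lemma 3 put $Z_n^\sharp$ in the images of both $\Lambda_{u_n-u_{n+1}}$ and $\Lambda_{u_{n-1}-u_n}$. By (16),

$$u_{n-1}-2u_n+u_{n+1}=0\qquad\text{for all }n .$$

This is an exact equality, because its left side lies in $\eta\cdot(-2,2)$, which contains no nonzero period. A bounded arithmetic progression on $\mathbb Z$ is constant. The converse is part of the theorem. ∎

### E. Three-State Model and Negative Boltzmann Weights

For $q=3$ the excluded values $w_\pm=e^{\pm2\pi i/3}$ are not real. Consider the isotropic zero-field model with real $w$ other than the singular values $0$, $1$ and $-2$. By the theorem, it has a local conserved quantity exactly at

$$w=1+\sqrt3\qquad\text{and}\qquad w=1-\sqrt3 .$$

These are the two weights at which independent eigenvalues were reported in [1]. At $w=1.4$ and $w=-1.5$, where repulsion was reported, there is no local conserved quantity of any range.

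The second curve is $w_1w_2+w_1+w_2=0$. It meets the isotropic line only at the singular values $0$ and $-2$, so an isotropic scan does not detect it.

## IV. DISCUSSION AND CONCLUSION

We have shown that Baxter's two curves account for all the weights satisfying (3) at which the Potts transfer matrix has a local conservation law. Elsewhere, $T$ cannot belong to a commuting family with a nonscalar local logarithmic derivative. This replaces the finite-size evidence of [1] for the isotropic three-state model by a theorem that covers all $q\ge3$, anisotropic complex weights and a field.

For positive weights the second curve is empty, and only the zero-field self-dual curve remains. For $q>4$ the transition there is of first order [8], so these models are integrable without being critical. This complements the three-dimensional Ising transition, which is critical but has no local charge [6,7]. The restriction $q\ne2$ is necessary: the determinant in Lemma 1 vanishes at $q=2$, where the zero-field model has local charges at every temperature.

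The result has limits. It concerns local conservation laws, and proves neither Wigner statistics off the curves nor Poisson statistics on them. It does not exclude charges with infinite tails. Finally, the values excluded in (3) remain unclassified. At $0$, $1$ and $1-q$ a gate or its quarter turn is singular. At $w_\pm$ the spectral parameter is infinite, and at $y=-1$ the argument of Sec. III C gives no constraint.

## APPENDIX

We prove that (c) implies (b). This is the standard construction by logarithmic differentiation of an inhomogeneous line, as used for integrable circuits in [12,17]. We include it to cover both curves for the row-to-row matrix.

Let $(a_j)_{j\in\mathbb Z}$ be labels different from $\pm\eta$ that vanish at bounded intervals. On a long finite window put $M_a(v)=\prod_jg_j(a_j+v)$, with $j$ increasing from left to right, and let

$$X_a=M_a(0)^{-1}M_a'(0).$$

Its $j$th term is

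$${\rm Ad}\big((g_{j+1}g_{j+2}\cdots)^{-1}\big)\,(g_j^{-1}g_j'),$$

where $g_j^{-1}g_j'$ is a nonzero multiple of $e_j$. The product may be stopped at the first $k>j$ with $a_k=0$, since $g_k=1$ and later gates commute with the operator. Thus $X_a$ defines a local operator on the infinite row.

Let $\tilde a$ be $a$ with $a_j$ and $a_{j+1}$ exchanged, and put $\varphi=a_j-a_{j+1}$. Equation (2) gives $M_{\tilde a}(v)g_j(\varphi)=g_{j+1}(\varphi)M_a(v)$, and hence

$${\rm Ad}(g_j(\varphi))X_a=X_{\tilde a}. \tag{A1}$$

On the curves (17), $\theta=u_2-u_1$ is $0$ or $\pi/2$. Take $a$ of period four, with

$$(a_1,a_2,a_3,a_4)=(0,\ -u_1,\ \theta,\ \theta-u_1).$$

The differences across odd positions equal $u_1$. By (A1), $H$ changes the labels to $(-u_1,0,\theta-u_1,\theta)$. The differences across even positions now equal $u_2$, so $V$ changes them to $(\theta,\theta-u_1,0,-u_1)$. This is the original sequence translated by one site. Therefore $TX_aT^{-1}=\tau X_a$ and $\tau^2X_a=X_a$, and

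$$Q=X_a+\tau X_a$$

commutes with $T$.

By Lemma 1, each term with $a_j=0$ has a nonzero component starting at strand $j$. Its length is three if $\theta=0$ and five if $\theta=\pi/2$, and all other terms are shorter. These components do not cancel in $Q$, so $Q$ is not scalar. ∎
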